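\documentclass[a4paper,english]{lipics-v2018}
\usepackage{cite,microtype,tikz}
\nolinenumbers

\title{Two Forbidden Patterns Suffice for Hard Hereditary Properties of Point Sets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Two Forbidden Patterns Suffice}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{}
\hideLIPIcs

\newcommand{\Wone}{\mathrm{W}[1]}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, we seek $k$ of them that avoid a fixed list of forbidden order types. Eppstein and Lokshtanov proved that this problem is fixed-parameter tractable for one forbidden pattern and can be $\Wone$-complete for three. They asked whether it can be hard when the chosen points must be in general position. We show that two patterns suffice, which is optimal, and that one of them can be three points on a line, which answers their question. The other can be an explicit 14-point set, or almost any large random point set. For all of these properties the exponential time hypothesis rules out time $f(k)\,n^{o(k/\log k)}$. We also show that, for counting, no decidable property of order types is harder than ours: up to constant factors in the exponent and the parameter, ours have the same complexity as counting colored copies of a cubic graph.
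\end{abstract}

\section{Introduction}

This paper asks how simple a hereditary property of planar point sets can be if it is to be hard to find $k$ points with that property.

For graphs, the corresponding question is well understood. Lewis and Yannakakis~\cite{LY} proved that every nontrivial hereditary property gives an NP-hard maximum induced subgraph problem. Khot and Raman~\cite{KR} determined which of these problems are $\Wone$-complete when parameterized by the solution size. A single forbidden induced subgraph, an edge, is already enough for hardness.

For point sets, the role of a graph is played by the \emph{order type}, which records whether each ordered triple is clockwise, counterclockwise, or collinear. A set \emph{contains} a pattern if one of its subsets has the order type of that pattern, and \emph{avoids} it otherwise. A property of order types is \emph{hereditary} if it passes to subsets, or equivalently if it is defined by avoiding a family of forbidden patterns~\cite{Epp}. We write $L_q$ for the pattern of $q$ collinear points, so that avoiding $L_3$ means being in general position. The following is known about finding a $k$-point subset with a fixed decidable hereditary property.
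\begin{itemize}
\item Eppstein and Lokshtanov~\cite{EL} gave three forbidden patterns for which the problem is $\Wone$-complete and, under the exponential time hypothesis (ETH), has no algorithm with running time $n^{o(k/\log k)}$.
\item They proved that the problem is fixed-parameter tractable if there is only one forbidden pattern, if no $L_q$ is forbidden, or if some convex polygon is forbidden.
\item Finding $k$ points in general position is NP-hard but fixed-parameter tractable~\cite{Epp,FKNN}. Finding $k$ points in convex position, a property with two forbidden patterns, takes polynomial time~\cite{CK}.
\end{itemize}

These results leave the case of two patterns undecided. Moreover, the reduction in~\cite{EL} works by forcing triples of chosen points to be collinear. Its authors asked whether a property that forbids $L_3$ can be hard, and suggested that the answer should be yes. We settle both matters at once. By the algorithms just listed, a hard property with two patterns must forbid some $L_q$ with $q\ge3$. We prove the following.
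\begin{itemize}
\item For every $q\ge3$, finding $k$ points that avoid $L_q$ and the 14-point pattern of Figure~\ref{fig:patterns} is $\Wone$-complete. Under ETH it cannot be done in time $f(k)\,n^{o(k/\log k)}$ (Theorem~\ref{thm:two}).
\item The same holds for almost every choice of the second pattern, in the sense of $m$ random points in a convex body with $m\to\infty$. More generally, we give a combinatorial condition on patterns such that forbidding $L_q$ and \emph{any} nonempty family of patterns satisfying it is hard (Theorem~\ref{thm:hard}).
\item Counting the $k$-point subsets with any decidable property of order types reduces to counting the solutions of cubic partitioned subgraph isomorphism, which in turn reduces to counting the subsets with any one of our hard properties. Both reductions keep the parameter $O(k)$ (Theorem~\ref{thm:count}).
\end{itemize}
The exponent $k/\log k$ is the same as in~\cite{EL}, and is inherited from Marx's bound for subgraph isomorphism~\cite{Marx}. The last result shows that nothing is lost in the geometry: a larger lower bound for any of these point set problems would also be a lower bound for counting cubic subgraphs.

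We take from~\cite{EL} the choice of source problem, and the use of $L_q$ to fix how many points are chosen from each of several lines. Our gadget is extracted from the forbidden patterns by an extremal argument, in the spirit of~\cite{LY}. We assemble copies of it by flattening them, a device familiar from Horton's construction~\cite{Hor}.

The hard inputs have integer coordinates with polynomially many bits. They contain many collinear points, even when the solutions may not. This is unavoidable, because the Erd\H{o}s--Szekeres theorem~\cite{ES} makes all of these problems fixed-parameter tractable on inputs in general position.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw[gray] (-6.4,0)--(-3.6,0);
\foreach \x in {-6,-5,-4} {\fill (\x,0) circle (1.8pt);}
\foreach \i in {0,...,6} {
  \draw[gray] ({360*\i/7}:2)--({360*(\i+1)/7}:2);
  \draw[gray] ({360*\i/7}:0.4)--({360*(\i+1)/7}:0.4);
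}
\foreach \i in {0,...,6} {
  \fill ({360*\i/7}:2) circle (1.8pt);
  \fill ({360*\i/7}:0.4) circle (1.8pt);
  \node at ({360*\i/7}:2.35) {\small $A_{\i}$};
  \node at ({360*\i/7}:0.75) {\small $B_{\i}$};
}
\end{tikzpicture}
\caption{Two forbidden patterns that define a hard property: $L_3$ and the double heptagon.}
\label{fig:patterns}
\end{figure}

\section{Hard properties}
\label{sec:hard}

A subset $M$ of a point set $X$ is \emph{flat} in $X$ if it has a linear order such that, for each $c\in X\setminus M$, the triples $(a,b,c)$ with $a<b$ in $M$ are all clockwise or all counterclockwise. Informally, the other points cannot distinguish $M$ from a set of points on a line. We call a set $X$ of $m\ge4$ points in general position \emph{sturdy} if it has two properties:
\begin{itemize}
\item Every two points of $X$ are separated by a line through two other points of $X$.
\item Every flat subset of $X$ with at least $(m-1)/3$ points has at least $m-1$ points.
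\end{itemize}
Sturdy patterns are constructed in Section~\ref{sec:sturdy}. For now, fix $q\ge3$ and a nonempty family $\F$ of sturdy patterns. A point set is \emph{admissible} if it avoids $L_q$ and all members of $\F$. Constants in this section may depend on $q$ and $\F$.

The main difficulty is to combine many gadgets without accidentally creating a member of $\F$. We do this by maintaining a condition slightly stronger than avoiding $\F$. Let $P$ be a finite set with distinct $x$-coordinates. A point $z\notin P$ is \emph{remote} from $P$ if it lies strictly above every line through two points of $P$, or strictly below every such line. We call $P$ \emph{safe} if $P\cup\{z\}$ avoids $\F$ for every remote $z$. Safety depends only on the left-to-right order of $P$ and the orientations of its triples. A subset $P'$ is \emph{level} in $P$ if every point of $P\setminus P'$ is remote from $P'$. A single point is always safe and level.

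\begin{lemma}
\label{lem:glue}
Let $P$ have distinct $x$-coordinates. If $P$ is the union of at most three subsets, not necessarily disjoint, each of which is safe and level in $P$, then $P$ is safe.
\end{lemma}

\begin{proof}
Suppose that $z$ is remote from $P$ and that $P\cup\{z\}$ contains a copy $X$ of an $m$-point member of $\F$. One of the subsets, $P'$, includes at least $(m-1)/3$ points of $X$. Every point of $X\setminus P'$ is remote from $P'$, so $X\cap P'$, ordered from left to right, is flat in $X$. By sturdiness, at most one point of $X$ lies outside $P'$. This contradicts the safety of $P'$.
\end{proof}

Next we find a gadget that tests the orientation of one triple.

\begin{lemma}
\label{lem:gadget}
There is a set $Z$ of rational points, with distinct $x$-coordinates and exactly one collinear triple, that behaves as follows. Move its points, preserving their left-to-right order and the orientations of all other triples. If the special triple acquires one of its two possible orientations, the result is safe. If it acquires the other, the result contains a member of $\F$.
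\end{lemma}

\begin{proof}
Realize a member of $\F$ by $m$ rational points with distinct $x$-coordinates. Fix these $x$-coordinates, and let the vector of $y$-coordinates range over $\mathbb{R}^m$. Each triple is collinear on a rational hyperplane. Different triples give different hyperplanes, because each equation involves exactly the three coordinates of its triple. Safety is constant on each open cell of this arrangement.

The cell of the original pattern is unsafe. On the other hand, points on the parabola $y=x^2$ form a safe set. Indeed, if they are added from left to right, each new point is remote from the earlier ones, and Lemma~\ref{lem:glue} applies. Hence some safe cell shares a facet with an unsafe cell. A rational point in the relative interior of that facet describes a set $Z'$ with exactly one collinear triple.

The sets in the unsafe cell contain a member of $\F$ once a remote point is added on the appropriate side, above or below. Let $z$ be a rational point with a new $x$-coordinate, remote from $Z'$ on that side, and let $Z=Z'\cup\{z\}$. After a motion as in the statement, $z$ is still remote from $Z'$ on the same side. One orientation of the special triple therefore produces a member of $\F$. For the other, $Z'$ and $\{z\}$ are both safe and level, so their union is safe by Lemma~\ref{lem:glue}.
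\end{proof}

Maps of the form
\[
(x,y)\mapsto(\alpha x+\beta,\ \gamma x+\delta+\varepsilon y),\qquad \alpha,\varepsilon>0,
\]
preserve orientations and left-to-right order. We call any image of $Z$ under such a map a \emph{gadget}. Its three collinear points are its \emph{ports}, and the line through them is its \emph{axis}. We may assume that the outer two ports of $Z$ itself are $(0,0)$ and $(1,0)$.

We reduce from \emph{cubic partitioned subgraph isomorphism}. An instance consists of a 3-regular graph $G$ with $k$ edges and a host graph $H$ of size $n$ whose vertices are colored by the vertices of $G$. A solution selects one host vertex of each color so that adjacent colors receive adjacent vertices. This problem is $\Wone$-hard (see~\cite{EL}). Under ETH it cannot be solved in time $f(k)\,n^{o(k/\log k)}$ for any computable $f$; this is due to Marx~\cite{Marx}, and \cite{KMPS,CDNW} give shorter proofs.

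We first convert it into a flow problem, by a standard encoding of tuples as digits. Given a directed graph with a finite list of integers on each arc, a \emph{list circulation} assigns to each arc a value from its list so that inflow equals outflow at every node.

\begin{lemma}
\label{lem:flow}
From $(G,H)$ we can construct in polynomial time a loopless directed graph $D$ with $O(k)$ arcs, three at each node, and lists with $O(n)$ entries in total, whose list circulations correspond bijectively to the solutions of $(G,H)$.
\end{lemma}

\begin{proof}
Number the host vertices $1,\dots,B-1$. Give each vertex--edge incidence of $G$ a weight in $\{1,B,B^2,B^3\}$, so that incidences sharing a vertex or an edge have different weights. Each incidence conflicts with three others, so this can be done greedily.

Consider a vertex of $G$ whose incidences have weights $\omega_1,\omega_2,\omega_3$, and let $i$ range over its color class. Create an \emph{entry arc} with list $\{i(\omega_1+\omega_2+\omega_3)\}$. At its head it splits into two arcs, with lists $\{i\omega_1\}$ and $\{i(\omega_2+\omega_3)\}$. The second of these splits into arcs with lists $\{i\omega_2\}$ and $\{i\omega_3\}$. We now have an arc for each incidence.

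For an edge $uv$ of $G$, whose incidences at $u$ and $v$ have weights $\omega$ and $\omega'$, let the two corresponding arcs end at a common node. From that node leaves an \emph{exit arc} with list $\{i\omega+j\omega'\}$, where $ij$ ranges over the host edges with $i$ of color $u$ and $j$ of color $v$. Base-$B$ expansions are unique, so the assignments that conserve flow at all nodes correspond bijectively to the solutions of $(G,H)$.

Each entry or exit arc still has a loose end. Take a second copy of the network with all arcs reversed, and identify each entry or exit arc with its copy, so that it joins a node to the copy of that node. A list circulation of the resulting graph $D$ describes a solution in each copy. The two solutions are equal, because they agree on the entry arcs.
\end{proof}

Let $s$ be the number of arcs of $D$. Form $D'$ by replacing each arc with a directed path of three arcs, all having the same list as the original. This does not change the number of list circulations. We will represent the nodes of $D'$ by gadgets, and its arcs by shared ports.

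\begin{lemma}
\label{lem:skeleton}
In polynomial time we can construct a set $S$ of rational points with distinct $x$-coordinates, which is a union of gadgets $Z_v$, one for each node $v$ of $D'$, such that:
\begin{enumerate}
\item For each arc $a$, the gadgets of its two ends share a port $p_a$ and have different axes. The points $p_a$ are distinct and lie in two gadgets each. Every other point lies in one gadget.
\item There is a chain $\emptyset=S_0\subset S_1\subset\dots\subset S_t=S$ in which each $S_j$ is the union of $S_{j-1}$ and one or two gadgets, and each of these two or three parts is level in $S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We perform one step for each node of $D$, and then one step for each arc of $D$. Every step begins by applying $(x,y)\mapsto(x,\varepsilon y)$ to all existing points, for a small $\varepsilon>0$. This preserves everything established in earlier steps.

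In the step for a node, we add the image of $Z$ under $(x,y)\mapsto(x+\beta,1+\varepsilon y)$. Here $\beta$ is the least positive integer that keeps all $x$-coordinates distinct.

In the step for an arc, we choose unused ports $p$ and $p'$ in the gadgets of its two ends, and a new point $r=(\beta,1)$, where $\beta$ is an integer greater than the $x$-coordinates $x_p$ and $x_{p'}$. For the two subdivision nodes we add the images of $Z$ under
\[
(x,y)\mapsto(1-x)p+xr+(0,\varepsilon y)
\quad\text{and}\quad
(x,y)\mapsto(1-x)p'+xr+(0,\varepsilon y).
\]
The shared ports of the three arcs of $D'$ are $p$, $r$, and $p'$. We take the least $\beta$ for which there are no other coincidences of $x$-coordinates. To see that it exists, note that $(1-x)x_p+x\beta$ varies with $\beta$ unless $x=0$. It can equal $(1-x')x_{p'}+x'\beta$ for more than one $\beta$ only if $x=x'=1$. Thus only $O(s)$ values of $\beta$ are excluded.

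Consider the limit of a step as $\varepsilon\to0$. In a node step the two parts lie on the lines $y=0$ and $y=1$. In an arc step the three parts lie on the sides of the triangle $pp'r$, extended to lines. Since the $x$-coordinates are distinct, no point lies on the line of a part to which it does not belong. So for small $\varepsilon$ each part is level. In particular $r$ is off the axes of all earlier gadgets, and $p'$ is off the line $pr$, so gadgets that share a port have different axes.

Finally, all $x$-coordinates have magnitude $O(s)$ and bounded denominators. In the limit the $y$-coordinates belong to a fixed finite set of rationals, and inductively the actual $y$-coordinates are within $O(\varepsilon)$ of their limits. The nonzero orientation determinants of the limit have magnitude $\Omega(1)$, and the actual determinants differ from them by $O(s\varepsilon)$. Hence we may use $\varepsilon=1/(Cs)$ in every step, for a large constant $C$. The final coordinates have $O(s\log s)$ bits.
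\end{proof}

Choose $\rho>0$ so that moving each point of $S$ by at most $\rho$ preserves the left-to-right order and the orientation of every noncollinear triple. Such a motion also preserves the levelness conditions of Lemma~\ref{lem:skeleton}. Let $\Delta_v$ be the orientation determinant of the ports of $Z_v$, with its sign chosen to be positive on the safe side in Lemma~\ref{lem:gadget}. In $S$ it is zero. Its gradient $\nu_{v,a}$ with respect to a port $p_a$ is the difference of the other two ports rotated by a right angle, so it is nonzero and perpendicular to the axis.

For an arc $a$ from $u$ to $v$, the vectors $\nu_{u,a}$ and $\nu_{v,a}$ are therefore linearly independent. For each number $\xi$, let $w_a(\xi)$ be the unique vector with
\[
\nu_{v,a}\cdot w_a(\xi)=\tfrac14+\xi,
\qquad
\nu_{u,a}\cdot w_a(\xi)=\tfrac14-\xi .
\]
For a small $\eta>0$, replace $p_a$ by the \emph{candidates} $p_a+\eta w_a(\xi)$, one for each $\xi$ in the list of $a$. They lie on a line, the \emph{track} of $a$, which is traced out as $\xi$ ranges over the reals. The remaining points of $S$ are called \emph{fixed}.

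Suppose that we select one candidate for each arc, and let $e_v$ be the resulting inflow minus outflow at $v$. Since $\Delta_v$ is a quadratic polynomial,
\[
\Delta_v=\eta\bigl(e_v+\tfrac14\deg v\bigr)+O(\eta^2W^2),
\]
where $W$ is the largest length of a vector $w_a(\xi)$ in use. Take $\eta$ small enough that $\eta W<\rho/2$ and the error term is less than $\eta/8$ in magnitude. Since $e_v$ is an integer and $\deg v\in\{2,3\}$, we obtain
\begin{equation}
\label{eq:sign}
\Delta_v>0\ \text{ if } e_v\ge0,
\qquad
\Delta_v<0\ \text{ if } e_v<0 .
\end{equation}

Two adjustments finish the construction. Call each fixed point a \emph{group}, and also call the candidates of each arc a group. We make the adjustments small enough that~\eqref{eq:sign} continues to hold and that every point stays within $\rho$ of its origin in $S$.
\begin{itemize}
\item Translate the groups one at a time, each together with its track, so that no three points from three different groups are collinear and no point lies on the track of another group. At each stage the unsuitable translations lie on polynomially many lines, so a suitable one can be found in a fixed tiny grid of polynomial size.
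\item Replace each candidate by $q-1$ distinct \emph{clones} on its track. Keep them so close to it that no triple from three different groups changes orientation, and no point changes sides of the track of another group.
\end{itemize}
In the resulting set $P$, three points are collinear only if they are clones on a single track. Each small quantity above has to satisfy polynomially many strict inequalities of bounded degree, so it can be chosen with polynomially many bits. Thus $P$ is computable in polynomial time, and we may clear its denominators. Let
\[
k'=(\text{number of fixed points})+(q-1)(\text{number of arcs of }D')=O(k).
\]

\begin{lemma}
\label{lem:correct}
The admissible $k'$-point subsets of $P$ correspond bijectively to the list circulations of $D'$.
\end{lemma}

\begin{proof}
Let $T$ be such a subset. It has at most $q-1$ points on each track, so it has exactly that many, together with all the fixed points. Select any one point of $T$ from each track. No gadget now contains a member of $\F$, so Lemma~\ref{lem:gadget} and~\eqref{eq:sign} give $e_v\ge0$ for all $v$. The numbers $e_v$ sum to zero, so they all vanish, and the selection is a list circulation. Two circulations cannot differ on just one arc. Therefore, on each track, $T$ consists of all the clones of one candidate.

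Conversely, given a list circulation, let $T$ consist of the fixed points and all clones of the candidates that it uses. Then $T$ has $k'$ points and avoids $L_q$. Suppose that it contains a copy $X$ of a member of $\F$.

If $X$ includes two points $c,d$ of one track, then it includes no third, because it is in general position. A line through two other points of $X$ either joins two different groups or is another track. In neither case does it separate $c$ from $d$, since they are clones of the same candidate. This contradicts sturdiness.

So $X$ lies in a set $S'$ consisting of the fixed points and one clone from each track. This set arises from $S$ by moving each point by at most $\rho$. By~\eqref{eq:sign} and Lemma~\ref{lem:gadget}, all of its gadgets are safe. Applying Lemma~\ref{lem:glue} along the chain of Lemma~\ref{lem:skeleton} shows that $S'$ is safe, again a contradiction.
\end{proof}

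For finite $\F$, the existence of an admissible $k$-point subset is expressed by an existential first-order sentence about the orientation relation, computable from $k$. Testing such sentences is in $\Wone$~\cite{FG}. Together with Lemmas~\ref{lem:flow} and~\ref{lem:correct}, this proves the following.

\begin{theorem}
\label{thm:hard}
Let $q\ge3$, and let $\F$ be any nonempty family of sturdy patterns. Cubic partitioned subgraph isomorphism reduces in polynomial time to finding a subset that avoids $L_q$ and $\F$, with the same number of solutions and with parameter $O(k)$. Consequently, finding such a $k$-point subset among $n$ points is $\Wone$-hard, and is $\Wone$-complete if $\F$ is finite. Under ETH it cannot be done in time $f(k)\,n^{o(k/\log k)}$ for any computable $f$.
\end{theorem}

\section{Sturdy patterns}
\label{sec:sturdy}

We will rule out large flat subsets by means of three observations.

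\begin{lemma}
\label{lem:flat}
Let $M$ be flat in a set $X$ in general position, and let $N=X\setminus M$.
\begin{enumerate}
\item No point of $N$ lies inside a triangle with vertices in $M$.
\item Any two points of $N$ are separated either by all lines through two points of $M$, or by none.
\item For $a\in M$, in the cyclic order of the lines joining $a$ to the other points of $X$, those joining it to points of $M$ are consecutive.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c$ is inside a triangle with vertices $a_1<a_2<a_3$, then $(a_1,a_2,c)$ and $(a_1,a_3,c)$ have opposite orientations. This proves the first part. The second is immediate from the definition. For the third, let $c,d\in N$. The lines $ac$ and $ad$ divide the other lines through $a$ into two intervals, those that separate $c$ from $d$ and those that do not. By the second part, only one of these intervals includes lines to other points of $M$.
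\end{proof}

The \emph{double heptagon} consists of the outer points $A_i=(\cos\frac{2\pi i}{7},\sin\frac{2\pi i}{7})$ and the inner points $B_i=\varepsilon A_i$, with indices modulo $7$ and $\varepsilon=1/5$. We measure directions of lines in units of $\pi/7$, modulo $7$. The radius to $A_i$ has the integer direction $2i$. The chords $A_iA_j$ and $B_iB_j$ have the half-integer direction $i+j+\frac72$. Every line through two outer points is at distance at least $\sin\frac{\pi}{14}>\frac15$ from the center, and every outer point is at least this far from any line through the center with a half-integer direction. So the set is in general position whenever $0<\varepsilon\le1/5$, and its order type is the same for all these values.

\begin{lemma}
\label{lem:heptagon}
The double heptagon is sturdy.
\end{lemma}

\begin{proof}
We may take $\varepsilon$ arbitrarily small. Two outer points, or two inner points, with indices $i$ and $j$ are separated by the axis of symmetry $A_\ell B_\ell$ with $2\ell\equiv i+j$. The points $A_i$ and $B_j$ are separated by the line $A_{i-1}A_{i+1}$.

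Now suppose that $M$ is flat and $5\le|M|\le12$. Let $I$ and $J$ be its inner and outer points, and let $N$ be its complement. The directions of the radii to outer points of $N$ cut the circle of directions into \emph{gaps}. Whether a line through two inner points separates $A_i$ from $A_j$ is determined by which of the two intervals between $2i$ and $2j$ contains its direction. By Lemma~\ref{lem:flat}(2), all chords of $I$ therefore have their directions in one gap.

If $I$ contains all seven inner points, then $N$ has at least two outer points. There are then at least two gaps, and each contains the direction of a chord of $I$, which is impossible. So $N$ contains an inner point. By Lemma~\ref{lem:flat}(1), no triangle with vertices in $J$ contains the center. Hence $|J|\le4$, and $I$ is nonempty.

Lemma~\ref{lem:flat}(3), applied at a point of $I$, shows that the radii to $J$ have consecutive integer directions. Three consecutive directions belong to points $A_i,A_{i+4},A_{i+1}$, whose triangle contains the center. Thus $|J|\le2$ and $|I|\ge3$.

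A gap contains at most $|J|+1$ half-integers. On the other hand, the chords of $I$ have at least $|I|$ directions: take the chords at one vertex of the convex polygon $I$, and the chord joining its two neighbors. It follows that $|J|=2$ and $|I|=3$. By rotational symmetry we may assume that $J=\{A_0,A_3\}$. The chords of $I$ must then have directions $-\frac32,-\frac12,\frac12$. So the pairwise sums of the indices of $I$ are $2,3,4$ modulo $7$, which forces $I=\{B_4,B_5,B_6\}$. But the line $A_0A_3$ separates $A_1$ from $B_1$, while the line $B_4B_6$ does not. This contradicts Lemma~\ref{lem:flat}(2).
\end{proof}

This example is small, but it is not exceptional.

\begin{lemma}
\label{lem:random}
Let $K$ be a compact convex set in the plane with nonempty interior, and let $X$ consist of $m$ independent uniformly random points of $K$. The probability that $X$ is sturdy tends to $1$ as $m\to\infty$.
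\end{lemma}

\begin{proof}
Almost surely $X$ is in general position. Fix $r>0$ so that every strip of width $6r$ covers at most an eighth of the area of $K$. Fix also a finite family $\mathcal{D}$ of disks of radius $r$ in $K$, such that every disk of radius $2r$ in $K$ contains one of them. We claim that the following hold with probability tending to $1$:
\begin{itemize}
\item Every strip of width $6r$ contains fewer than $(m-1)/6$ points of $X$.
\item For each $D\in\mathcal{D}$ and each two points $c,d\in X$, the other points of $X$ in $D$ span both a line that separates $c$ from $d$ and a line that does not.
\end{itemize}

These statements imply sturdiness. The separation condition is immediate. Let $M$ be flat, with $|M|\ge(m-1)/3$. By Lemma~\ref{lem:flat}(3), $M$ is the intersection of $X$ with a closed double wedge. One of its two wedges contains at least $(m-1)/6$ points. The intersection of this wedge with $K$ is a convex set of width greater than $6r$. By Blaschke's theorem, that the inradius of a planar convex set is at least a third of its width~\cite{YB}, it contains a disk $D\in\mathcal{D}$. Thus $X\cap D\subseteq M$, and Lemma~\ref{lem:flat}(2) shows that at most one point lies outside $M$.

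The first statement follows from the uniform law of large numbers, since strips have finite VC-dimension~\cite{VC}. For the second, put $h=m^{-5/4}$. The probability that some two points are closer than $h$ is $O(m^2h^2)=o(1)$. So fix $D$, and condition on the positions of two points $c,d$ at distance at least $h$. It suffices to show that the statement fails for them with probability $o(m^{-2})$. Choose a disk $D'\subset D$ of radius $r/4$ at distance at least $r/2$ from the line $cd$.

With probability $\Omega(1)$, two random points both lie in $D'$ and span a line so nearly parallel to $cd$ that it misses the segment $cd$. Considering disjoint pairs, we find a nonseparating line except with probability $e^{-\Omega(m)}$.

Let $\sigma$ be an open subsegment of $cd$ of length $h$. Call two points a \emph{good pair} if both lie in $D'$ and their line crosses $\sigma$. From every point of $D'$, the segment $\sigma$ subtends an angle $\Theta(h)$. So a given point $a$ forms a good pair with a random point with probability $O(h)$, and with probability $\Omega(h)$ if $a$ is within $r/8$ of the center of $D'$. In a block of $\lfloor(m-2)/3\rfloor$ random points, the number of good pairs therefore has mean $\Theta(m^2h)$ and variance $O(m^2h+m^3h^2)$. By Chebyshev's inequality it is zero with probability $O(m^{-3/4})$. Three disjoint blocks all fail with probability $O(m^{-9/4})$, as required.
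\end{proof}

Applying Theorem~\ref{thm:hard} to a family with one member gives our main result.

\begin{theorem}
\label{thm:two}
Let $X$ be the double heptagon. For every $q\ge3$, finding $k$ points that avoid the two patterns $L_q$ and $X$, among $n$ given points, is $\Wone$-complete. Under ETH it cannot be done in time $f(k)\,n^{o(k/\log k)}$ for any computable $f$. The same conclusions hold, with probability tending to $1$ as $m\to\infty$, when $X$ is a set of $m$ independent uniformly random points from a fixed convex body.
\end{theorem}

For $q=3$ these properties hold only for sets in general position. Unless $\mathrm{FPT}=\Wone$, the number of patterns cannot be reduced, by the algorithm of~\cite{EL} for a single pattern.

\section{Counting and the optimal exponent}

An order type on $k$ points involves $\Theta(k^3)$ orientations, while our reduction tests only $O(k)$ of them. One might hope that a denser construction would give a larger exponent. For counting, we show that it would not.

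For points $p_1,\dots,p_k$ and distinct indices $h,i,j$, let $\chi_{hij}$ be $1$ if $(p_h,p_i,p_j)$ is counterclockwise, and $0$ otherwise. These values determine the order type. The next lemma applies to them a known interpolation argument for set systems of small VC-dimension~\cite{Smo}.

\begin{lemma}
\label{lem:poly}
Let $\Pi$ be a decidable property of order types, not necessarily hereditary. Given $k$, we can compute an integer polynomial $Q$ of degree less than $20k$ in the variables $\chi_{hij}$ whose value, for any $k$ distinct points, is $1$ if they have property $\Pi$ and $0$ otherwise.
\end{lemma}

\begin{proof}
The vectors $\chi$ that arise from $k$ distinct points can be listed, because the first-order theory of the reals is decidable~\cite{Tar}. Summing the indicator polynomials of those with property $\Pi$ gives a multilinear integer polynomial with the correct values. It remains to lower its degree.

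For $s\ge d\ge2$, any $s$ real polynomials of degree at most $\delta$ in $d$ variables have at most $(50\delta s/d)^d$ sign patterns~\cite[Theorem 6.2.1]{Mat}. Orientation determinants are quadratic in the $2k$ coordinates. So any set $T$ of $20k$ of our variables takes at most $1000^{2k}<2^{20k}$ combinations of values. Some combination never occurs, which means that for some $U\subseteq T$ the identity
\[
\prod_{\tau\in U}\chi_\tau\prod_{\tau\in T\setminus U}(1-\chi_\tau)=0
\]
holds for all point sets. It expresses $\prod_{\tau\in T}\chi_\tau$ as an integer combination of its proper divisors. We can thus replace any monomial of degree at least $20k$ by multilinear monomials of lower degree, and repeat until none remains.
\end{proof}

Say that one counting problem \emph{reduces linearly} to another if it can be solved in time $f(k)\,n^{O(1)}$, for a computable $f$, using calls to the other with parameter $O(k)$. If $t\ge1$ is nondecreasing, an algorithm with exponent $t(k)$ for the second problem then gives one with exponent $O(t(O(k)))$ for the first.

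\begin{theorem}
\label{thm:count}
Let $\Pi$ be any decidable property of order types, and let $\Pi^*$ be any property covered by Theorem~\ref{thm:hard}. Each of the following problems reduces linearly to the next:
\begin{enumerate}
\item counting the $k$-point subsets with property $\Pi$;
\item counting the solutions of cubic partitioned subgraph isomorphism;
\item counting the $k$-point subsets with property $\Pi^*$.
\end{enumerate}
In particular, for the properties of Theorem~\ref{thm:two}, the last two problems are equivalent under linear reductions.
\end{theorem}

\begin{proof}
The second reduction is Theorem~\ref{thm:hard}. For the first, assume $k\ge3$ and order the input points arbitrarily. The desired number is the sum of $Q$ over all tuples $p_1<\dots<p_k$ of input points. The sum of one monomial of $Q$ is the number of solutions of a system of fewer than $21k$ constraints: the $k-1$ comparisons $p_i<p_{i+1}$, and one orientation constraint for each variable in the monomial.

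We encode such a system as a subgraph problem. Make a pattern vertex for each constraint, whose color class consists of the pairs or triples of input points that satisfy it. Make another for each occurrence of an unknown $p_i$ in a constraint, whose color class is a copy of the input. Join each constraint to its occurrences, and join the occurrences of each unknown in a path. In the host graph, put edges between choices that agree. The pattern has $O(k)$ edges and maximum degree three, the host has size $O(kn^3)$, and their solutions correspond bijectively to those of the system.

To raise the degree of a pattern vertex, join it to the degree-two vertex of a new copy of $K_4$ with one subdivided edge. Give each new vertex a one-element color class, and allow all choices along the new edges. Repeating this makes the pattern cubic without changing the number of solutions. The number of monomials and their coefficients depend only on $k$, so this is a linear reduction.
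\end{proof}

\section{Conclusions}

Two forbidden patterns are necessary and sufficient for the $k$-point subset problem to be $\Wone$-hard (assuming $\mathrm{FPT}\ne\Wone$), and hardness persists when solutions must be in general position. Once a collinear pattern is forbidden, a random second pattern almost always gives a hard problem. Several questions are not settled here:
\begin{itemize}
\item We have not determined the optimal exponent as a function of $k$. For counting, Theorem~\ref{thm:count} identifies it with that of cubic partitioned subgraph isomorphism. For finding a subset, we only place it between the exponents of the decision and counting versions of that problem. Is it equivalent to the decision version?
\item Sturdiness is a sufficient condition, and we do not have a full classification, even for two patterns. Is avoiding $L_3$ and $X$ hard whenever $X$ is in general position and contains a sturdy pattern?
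\item Avoiding $L_3$ and a four-point pattern in general position is easy, since that pattern is either a convex quadrilateral or a triangle with an interior point. The smallest hard pattern in general position therefore has between $5$ and $14$ points. What is its size?
\end{itemize}

\raggedright
\end{document}
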